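# Short Proofs for the Complexity of Dynamic Data Race Prediction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamic data-race prediction asks whether an observed execution can be rescheduled so that two conflicting accesses become enabled together. Mathur, Pavlogiannis and Viswanathan (LICS 2020) proved that this problem is W[1]-hard in the number of threads. We give a short, direct proof of their theorem. The reduction from Independent Set uses one thread per chosen vertex, one further thread and a single lock.

We also reprove the four theorems that accompany this result. On tree topologies, all threads except the two racing ones can be deleted, which improves the running time to $O(n^2)$. The matching lower bound follows from a lockstep argument modulo 3. Witnesses close to the observed trace are found by a greedy scheduler.

## 1 Introduction

Two accesses to a variable, at least one of them a write, form a data race if an execution reaches a point where either could be performed next. Whether a test run reaches such a point depends on the scheduler. Predictive analyses therefore record one trace and search its reorderings for a race. A reordering must keep the order within each thread, respect the locks, and let every read see the same write as before.

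Mathur, Pavlogiannis and Viswanathan [9] determined how hard this search is. Their central theorem states that it is W[1]-hard in the number $k$ of threads, and also NP-hard. They complement it with an $n^{O(k)}$ algorithm, nearly matching quadratic bounds for tree topologies, and a linear-time algorithm for witnesses close to the input. Their proofs pass through an auxiliary problem, the realizability of partial orders with a reads-from function (*rf-posets*). The proofs below work on the trace itself and assume no result of [9].

**Contributions.** Our main contribution is a simpler proof of W[1]-hardness. For an independent set of size $c$ in a graph $(V,E)$, the proof in [9] builds an rf-poset with $2c+2$ threads and $|E|+c$ locks, and then transfers its hardness to race prediction. Ours writes down a trace with $c+1$ threads and one lock, in which the threads simply run one after another. The whole proof is in Section 4.2 and needs only the definitions of the problem.

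We also simplify the two theorems on trees and the theorem on nearby witnesses. The general upper bound is included for completeness. It follows the plan of [9] with lighter bookkeeping, and we claim no new idea for it.

*Technical contributions.*

1. A write and a later read of it in the same thread behave like a critical section. These *windows* need not be nested, so a thread can pass from one to the next hand over hand. This removes the helper threads of [9].
2. Behind a bridge of the communication topology, the observed trace already supplies a valid schedule. This replaces closures, tree-inducible posets and lock causal cones.
3. Two threads that move through three windows cyclically cannot overtake each other. This replaces the six lemmas on closure computations in the quadratic lower bound.

**Related Work.** The use of one block per vertex, with adjacent vertices competing for a resource, comes from [9]. So does the use of an unfinished critical section to force an ordering. Hardness with one lock and two critical sections was shown in [10], building on rf-poset realizability, and Remark 1 recovers it directly. The construction of [9] is adapted in [11]. In [13], hardness is transferred to deadlock prediction, and a direct reduction is given for deadlock patterns, which need not be schedulable.

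The construction closest to ours is that of Govind, Krishna, Sil and Srivathsan [6], for sequential consistency with bounded preemptions. It also has selector threads that stop inside vertex blocks and are scheduled in phases. It uses $2c+1$ threads and lets a read observe any write of the right value, which race prediction does not allow.

Searching the grid of thread prefixes is classical [1, 5, 8]. Our quadratic lower bound combines the layout of Bringmann's reduction for the Fréchet distance [2] with the known use of non-nested locks to synchronize two threads [7]. Quadratic upper and lower bounds on acyclic topologies are also known for testing channel consistency [12], where the set of events to be scheduled is given.

## 2 Preliminaries

### 2.1 Model

We use the model of [9].

**Traces.** An *event* belongs to a thread. It is a read $\mathsf r(x)$ or write $\mathsf w(x)$ of a variable, or an acquire $\mathsf{acq}(\ell)$ or release $\mathsf{rel}(\ell)$ of a lock. Variables and locks are *locations*. Writes and acquires are *updates*. Two events *conflict* if they have the same location and at least one is an update.

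A *trace* is a sequence of events with two properties.

- On each lock, acquires and releases alternate, starting with an acquire, and each release is in the thread of the preceding acquire.
- Each read is preceded by a write to its variable. The last such write is its *writer*.

The input trace $t$ has $n$ events and $k\ge2$ threads. As in [9], every acquire $a$ of $t$ has a matching release, denoted $\mathrm{rel}(a)$. If initial writes to all variables are required, they can be prepended to the first thread of our reductions without affecting the proofs.

**Predictable races.** A *correct reordering* of $t$ is a trace in which each thread performs a prefix of its events in $t$, in order, and each read has the same writer as in $t$. An event is *enabled* in a reordering, or in a set of events, if it is absent but all earlier events of its thread are present. Two conflicting variable accesses $e_1,e_2$ form a *predictable race* if both are enabled in some correct reordering, called a *witness*.

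**Parameters.** The *communication topology* is the graph that joins two threads when they have conflicting events. The *lock-nesting depth* $\gamma$ is the largest number of locks that a thread holds at once.

Let $\prec$ be the least strict partial order that contains the thread order and puts each read after its writer. The *lock-dependence graph* has the acquires as nodes, and an edge $(a,b)$ when
$$a\not\prec b,\qquad a\prec \mathrm{rel}(b),\qquad \mathrm{rel}(a)\not\prec\mathrm{rel}(b).$$
The *lock-dependence factor* $\zeta$ is the largest number of nodes that reach a single node, that node included. For traces without locks we set $\gamma=\zeta=1$.

### 2.2 Problem Statement

*Race prediction* takes $t,e_1,e_2$ and asks whether $(e_1,e_2)$ is a predictable race. We assume that $e_1$ and $e_2$ lie in distinct threads $p_1$ and $p_2$, as otherwise the answer is no.

Lower bounds carry over to the question of whether a trace has *some* predictable race, by the following device from [9]. Take fresh locks $m_1,m_2$. Enclose $e_i$ in a critical section on $m_i$, and every other access in critical sections on both. Only $(e_1,e_2)$ can now race. A new witness gives an old one by deleting the new events. An old witness gives a new one by enclosing its accesses and appending the acquires in front of $e_1$ and $e_2$.

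**Trace distances.** A correct reordering *reverses* a pair of conflicting updates if it contains both, in the order opposite to $t$. Its *distance* is the number of pairs it reverses. The *$\delta$-bounded* problem requires the answer yes if there is a witness of distance at most $\delta$, and the answer no if there is no witness. Otherwise either answer is allowed.

### 2.3 Summary of Main Results

The following statements imply the five theorems of [9, Section 2.3].

#### 2.3.1 The General Case

**Theorem 1.** *Race prediction can be decided in time $O(\alpha\cdot n^k)$, where $\alpha=\min(n,k\gamma\zeta)^{k-2}$.*

**Theorem 2 (main theorem).** *Race prediction is W[1]-hard with parameter $k$, and NP-hard, even on traces with a single lock.*

#### 2.3.2 Tree Topologies

**Theorem 3.** *If the communication topology is a tree, race prediction can be decided in time $O(n^2)$.*

The bound in [9] is $O(k^2dn^2\log n)$, where $d$ is the number of locations.

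**Theorem 4.** *Under the Orthogonal Vectors conjecture, race prediction has no $O(n^{2-\epsilon})$-time algorithm for any $\epsilon>0$, even with two threads, eight variables and one lock.*

Larger numbers of threads and variables are obtained by appending dummy events to the trace.

#### 2.3.3 Nearby Witnesses

**Theorem 5.** *If $\delta,k,\gamma,\zeta$ are constants, the $\delta$-bounded problem can be solved in time $O(n)$.*

## 3 Schedules and Candidate Sets

This section is used only by the algorithms.

### 3.1 Schedules

Let $X$ be a union of thread prefixes of $t$. A *schedule* of $X$ is a correct reordering whose set of events is $X$.

Give each write a weight equal to the number of its readers in $X$. Give each acquire weight $1$, and each read and release weight $-1$. For $Y\subseteq X$, the *load* of a location is the total weight of the events of $Y$ on it. An event $e$ is *ready after* $Y$ if:

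1. $e$ is the first event of its thread in $X\setminus Y$;
2. when $e$ is a read, its writer is in $Y$;
3. when $e$ is an update, its location has load zero.

**Lemma 1.** *An ordering of $X$ is a schedule iff each event is ready after the set of events before it.*

*Proof.* Every schedule satisfies conditions 1 and 2, so assume them. At any point, the load of a variable counts its outstanding reads in $X$ whose writers have been executed. The load of a lock counts its critical sections in progress. Condition 3 therefore says exactly that no write separates a read from its writer, and that no acquire falls inside another critical section on its lock. ∎

**Lemma 2.** *Whether $X$ has a schedule can be decided in time $O(n^k)$.*

*Proof.* Take as nodes the unions of thread prefixes $Y\subseteq X$, with an edge from $Y$ to $Y\cup\{e\}$ when $e$ is ready after $Y$. By Lemma 1, schedules are the paths from $\emptyset$ to $X$.

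By the AM–GM inequality there are at most $(1+n/k)^k\le(2n/k)^k$ nodes, each with at most $k$ outgoing edges. In time $O(n^2)$, tabulate the weight of every thread prefix on every location. Readiness can then be tested in time $O(k)$. The search takes time $O(n^2+k^2(2n/k)^k)=O(n^k)$. ∎

### 3.2 Candidate Sets

The following construction is that of [9]. Write ${\downarrow}S$ for the downward closure of $S$ under $\prec$. Let $K$ be the downward closure of the events that precede $e_1$ or $e_2$ in their own threads. An acquire $a$ is *open* in $Y$ if $a\in Y$ and $\mathrm{rel}(a)\notin Y$. *Closing* it produces $Y\cup{\downarrow}\{\mathrm{rel}(a)\}$.

A *candidate* is a set that contains neither $e_1$ nor $e_2$ and arises from $K$ by zero or more closings. Both $e_1$ and $e_2$ are enabled in every candidate.

**Lemma 3.** *Every witness restricts to a schedule of some candidate.*

*Proof.* The event set $W$ of a witness is downward closed, contains $K$, and avoids $e_1,e_2$. Take a maximal candidate $Y\subseteq W$. Every acquire open in $Y$ is open in $W$, since otherwise we could close it inside $W$. Restricting the witness to $Y$ therefore respects the locks. It also preserves writers, because $Y$ is downward closed. ∎

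**Lemma 4.** *There are at most $\alpha$ candidates. After $O(kn)$ preprocessing, they can be listed in time $O(kn)$ each.*

*Proof.* Let $K=Y_0,Y_1,\dots$ be candidates, where $Y_{i+1}$ arises from $Y_i$ by closing $a_i$. No $a_i$ is in $p_1$ or $p_2$, since closing it would add $e_1$ or $e_2$.

If $a_i\in K$, then $a_i$ is open in $K$. Otherwise $a_i\in Y_{j+1}\setminus Y_j$ for some $j<i$. Then $a_i\not\prec a_j$ because $a_j\in Y_j$. Also $a_i\prec\mathrm{rel}(a_j)$, and $\mathrm{rel}(a_i)\not\prec\mathrm{rel}(a_j)$ because $\mathrm{rel}(a_i)\notin Y_{j+1}$. So $(a_i,a_j)$ is an edge of the lock-dependence graph.

By induction, each $a_i$ reaches one of the at most $(k-2)\gamma$ acquires that are open in $K$ and lie outside $p_1,p_2$. Over all candidates, then, at most $(k-2)\gamma\zeta$ distinct acquires are closed. Let $c_p$ of them lie in thread $p$.

A candidate is determined by the latest release of a closed acquire, if any, in each of the $k-2$ other threads. Hence there are at most $\prod_p(1+c_p)$ candidates. This product is at most $n^{k-2}$, and by AM–GM at most $(1+\gamma\zeta)^{k-2}\le(k\gamma\zeta)^{k-2}$.

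To list the candidates, represent downward closed sets by their vectors of prefix lengths. One scan of $t$ computes ${\downarrow}\{e\}$ for all $e$ in time $O(kn)$. A candidate has at most $n$ closings, each a coordinatewise maximum, and a trie removes duplicates. ∎

## 4 The General Case

### 4.1 Upper Bound

*Proof of Theorem 1.* By Lemma 3, the pair is a predictable race iff some candidate has a schedule. List the candidates by Lemma 4 and test each by Lemma 2. ∎

### 4.2 Hardness

We reduce from Independent Set, which asks whether a graph $G=(V,E)$ has $c$ distinct, pairwise non-adjacent vertices. This problem is NP-hard, and W[1]-hard with parameter $c$ [4].

Let $S_v$ consist of the vertex $v$ and its incident edges. Then $G$ has an independent set of size $c$ iff there are $v_1,\dots,v_c$ such that $S_{v_1},\dots,S_{v_c}$ are pairwise disjoint.

**Construction.** The variables are the elements of $V\cup E$, the *guards* $g_1,\dots,g_c$, and $y$. There is one lock $\ell$. For a set $S$, let $\mathsf w(S)$ and $\mathsf r(S)$ write and read its elements in some order. Products denote concatenation, and $\bullet$ marks a position and is not an event. The threads are
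$$\tau_0=\mathsf{acq}(\ell)\;\;\mathsf w(\{g_1,\dots,g_c\})\;\bullet\;\mathsf r(\{g_1,\dots,g_c\})\;\;\mathsf w(y)\;\;\underline{\mathsf r(y)}\;\;\mathsf{rel}(\ell)$$
and, for $i=1,\dots,c$,
$$\tau_i=\mathsf w(g_i)\;\;\mathsf{acq}(\ell)\;\mathsf{rel}(\ell)\;\;\prod_{v\in V}\Big[\mathsf w(S_v)\;\mathsf r(g_i)\;\bullet\;\mathsf w(g_i)\;\mathsf r(S_v)\Big]\;\;\mathsf r(y)\;\;\mathsf r(g_i)\;\;\mathsf w(y).$$
We call the bracketed factor *block $v$*. The trace is $t=\tau_0\tau_1\cdots\tau_c$. The event $e_1$ is the underlined read, and $e_2$ is the last event of $\tau_c$.

For $i\geq 1$, the writer of $\mathsf r(y)$ in $\tau_i$ is the $\mathsf w(y)$ of $\tau_{i-1}$. On every variable other than $y$, the accesses of each thread form consecutive write–read pairs, and each read has the write of its pair as its writer. Call such a pair a *window*. It is *open* while its write has been executed and its read has not.

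> **Window rule.** In an interleaving that completes all windows, their reads keep their writers iff two threads never have open windows on the same variable at the same time.

Indeed, two windows on a variable are open together exactly when the write of one falls inside the other.

**Lemma 5.** *The pair $(e_1,e_2)$ is a predictable race iff $G$ has an independent set of size $c$.*

*Proof.* ($\Rightarrow$) Consider a witness. Since $e_2$ is enabled, $\tau_c$ has executed its $\mathsf r(y)$. Following the writers of $y$ backwards, we see that $\tau_{c-1},\dots,\tau_1$ have run to completion, and that the $\mathsf w(y)$ of $\tau_0$ precedes the $\mathsf r(y)$ of every other thread. In particular, all windows are completed. Since $e_1$ is enabled, $\tau_0$ holds $\ell$ at the end, so all other critical sections precede its acquire.

Look at a moment when $\tau_0$ is at its mark. Each $\tau_i$ with $i\ge1$ has passed its release and has not executed its $\mathsf r(y)$. By the window rule, it has no open window on $g_i$. In that stretch of $\tau_i$, the only such positions are the marks. So $\tau_i$ is at the mark of some block $v_i$, with windows open on all of $S_{v_i}$. By the window rule again, these $c$ sets are pairwise disjoint.

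($\Leftarrow$) Let $S_{v_1},\dots,S_{v_c}$ be pairwise disjoint. Run the following phases, taking $i=1,\dots,c$ in turn in all but the third.

1. Run $\tau_i$ to the beginning of block $v_i$.
2. Run $\tau_i$ to the mark of that block.
3. Run $\tau_0$ until $e_1$ is enabled.
4. Run $\tau_i$ to the end of its block.
5. Run $\tau_i$ to its end, omitting $e_2$.

In phases 1 and 5, only the running thread has open windows on $V\cup E$. In phases 2–4, the open windows of $\tau_i$ on $V\cup E$ lie in $S_{v_i}$, and these sets are disjoint. The guard $g_i$ is shared only with $\tau_0$, which runs while $\tau_i$ is at a mark. So the window rule is obeyed.

The critical sections of $\tau_1,\dots,\tau_c$ run one by one before that of $\tau_0$. The writes to $y$, and the executed reads of $y$, occur in their order in $t$. The result is a witness. ∎

*Proof of Theorem 2.* The trace has $c+1$ threads and $O(c(|V|+|E|))$ events, and is built in polynomial time. Apply Lemma 5. ∎

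**Remark 1.** The same proof gives the known refinements.

- Under the Exponential Time Hypothesis, Independent Set has no $f(c)|V|^{o(c)}$-time algorithm [3]. Hence race prediction has no $f(k)n^{o(k)}$-time algorithm, as noted in [9].
- Two critical sections suffice, as in [10]. For $1\le i<c$, replace the critical section of $\tau_i$ by a write to a fresh variable, and let $\tau_c$ read these variables just before its acquire. The first $\mathsf w(g_i)$ of each $\tau_i$ still precedes the acquire of $\tau_0$ in every witness.
- Testing sequential consistency with prescribed writers is W[1]-hard in $k$, as in [9]. Replace the critical section of every $\tau_i$, $i\ge1$, by a write to a fresh variable. Delete $e_1$ and the lock events of $\tau_0$, let $\tau_0$ begin by reading the fresh variables, and ask for an interleaving of all events.

## 5 Tree Communication Topologies

### 5.1 A Quadratic Algorithm

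Since $e_1$ and $e_2$ conflict, $\{p_1,p_2\}$ is an edge of the topology. Deleting it splits the tree into two *sides* $C_1\ni p_1$ and $C_2\ni p_2$. Call a location *shared* if it carries a conflict between the sides. Every such conflict is between $p_1$ and $p_2$.

Only $p_1$ and $p_2$ update a shared location. An update by a third thread would conflict with both, giving a second edge between the sides. Let $t'$ consist of the events of $p_1$ and $p_2$ on shared locations, in their order in $t$. Then $t'$ is a trace, it contains $e_1$ and $e_2$, and its reads have the same writers as in $t$.

**Lemma 6.** *The pair $(e_1,e_2)$ is a predictable race of $t$ iff it is one of $t'$.*

*Proof.* ($\Rightarrow$) Restrict a witness to the events of $t'$. This keeps all updates of shared locations and all releases of shared locks, so it gives a witness for $t'$.

($\Leftarrow$) Let $\sigma$ be a witness for $t'$. Let $t_i$ consist of the events of side $C_i$ that precede $e_i$ in $t$, in that order. The events of $p_i$ in $\sigma$ form a subsequence of $t_i$. Cut $t_i$ immediately after each of them. Replace each event of $\sigma$ by the piece that it ends, and append the leftover pieces of $t_1$ and $t_2$.

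The resulting sequence $\sigma^*$ restricts to $t_i$ on side $C_i$, and to $\sigma$ on the events of $t'$. Thus every thread performs a prefix of its events, and $e_1,e_2$ are enabled.

A shared lock has the same history in $\sigma^*$ as in $\sigma$. Any other lock is used on one side only, so its history is a prefix of its history in $t$.

Now consider a read in $t_i$. If all writes to its variable are on side $C_i$, it is preceded by the same writes as in $t$, in the same order. Otherwise it conflicts with a write on the other side, so it belongs to $p_i$ and its variable is shared. Then the read, and all writes to its variable in $\sigma^*$, belong to $\sigma$. In both cases it keeps its writer. ∎

*Proof of Theorem 3.* A location is shared iff both $p_1$ and $p_2$ access it and one of them updates it. So $t'$ can be computed in linear time. A witness for $t'$ consists of exactly the events of $t'$ that precede $e_1$ or $e_2$ in their own threads. Apply Lemma 2 to this set, with $k=2$. ∎

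**Remark 2.** This proof avoids a step that appears to be incorrect as stated in the arXiv version of [9], namely that it suffices to schedule the union of two lock causal cones. Let $p_3$ run $\mathsf{acq}(\ell)\,\mathsf w(x)\,\mathsf{rel}(\ell)$, then $p_1$ run $\mathsf r(x)\,\mathsf{acq}(\ell)\,\mathsf{rel}(\ell)\,\mathsf w(z)$, and then $p_2$ run $\mathsf w(z)$. The two writes to $z$ race. The union of their cones contains both acquires but not the release of $p_3$, and has no schedule. The theorem itself holds, by the proof above.

### 5.2 A Matching Lower Bound

Orthogonal Vectors takes two sets $A,B\subseteq\{0,1\}^D$ of size $N$, and asks whether some $a\in A$ and $b\in B$ satisfy $a[i]b[i]=0$ for all $i$. The conjecture is that it has no $O(N^{2-\epsilon}D^{O(1)})$-time algorithm for any $\epsilon>0$.

**From words to traces.** A *word* is a sequence of *letters*, each a set of variables other than $y$. Let $P$ and $Q$ be words, where $Q$ begins and ends with $\emptyset$. Put a token on the first letter of each. A *passage* brings both tokens to their last letters, advancing one token by one letter at a time, while the letters under the tokens remain disjoint. Define
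$$\mathrm{mv}(P)=\prod_{h=2}^{|P|}\Big[\mathsf w(P_h\setminus P_{h-1})\;\bullet\;\mathsf r(P_{h-1}\setminus P_h)\Big],$$
and likewise $\mathrm{mv}(Q)$. Let $t=\tau_0\tau_1$, where
$$\begin{aligned}
\tau_0&=\mathsf{acq}(\ell)\;\;\mathrm{mv}(Q)\;\;\mathsf w(y)\;\;\underline{\mathsf r(y)}\;\;\mathsf{rel}(\ell),\\
\tau_1&=\mathsf w(P_1)\;\;\mathsf{acq}(\ell)\;\mathsf{rel}(\ell)\;\;\mathrm{mv}(P)\;\;\mathsf r(y)\;\;\mathsf r(P_{|P|})\;\;\underline{\mathsf w(y)}.
\end{aligned}$$
The underlined events are $e_1$ and $e_2$. As in Section 4.2, all accesses to variables other than $y$ form windows.

**Lemma 7.** *The pair $(e_1,e_2)$ is a predictable race iff $P$ and $Q$ have a passage.*

*Proof.* ($\Rightarrow$) A witness completes all windows. The lock and the variable $y$ force $\mathrm{mv}(Q)$ to run after the release of $\tau_1$ and before its $\mathsf r(y)$.

Insert the marks into the witness consistently with each thread, and advance a token whenever its thread passes a mark. Each thread then has open windows on the whole letter under its token. The only exceptions are that $\tau_1$ may lack them before it finishes $\mathsf w(P_1)$ and after it starts $\mathsf r(P_{|P|})$. At those times the token of $Q$ is on $\emptyset$. By the window rule, the two letters are always disjoint.

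($\Leftarrow$) Run $\tau_1$ through its release, and then the acquire of $\tau_0$. For each step of the passage, run the corresponding bracket without interruption. Finally run both threads until $e_1$ and $e_2$ are enabled, $\tau_0$ first. During a step, the open windows of the moving thread lie in the union of its old and new letters. Both letters are disjoint from the letter of the other thread, so the window rule is obeyed. ∎

**From vectors to words.** We use seven variables $x_0,x_1,x_2,s,f,z,z'$. For $a\in A$, $b\in B$ and $1\le i\le D$, define subsets of $\{z,z'\}$ as follows.

- $Z_{a,i}$ contains $z$ iff $a[i]=1$, and $z'$ iff $i=1$.
- $Z'_{b,i}$ contains $z$ iff $b[i]=1$, and $z'$ iff $i\ne1$.

Each coordinate is encoded by a triple of letters:
$$\begin{aligned}
G_a&=\prod_{i=1}^D\;\{s,f,x_0\}\;\;\big(\{s,f,x_1\}\cup Z_{a,i}\big)\;\;\{s,f,x_2\},\\
H_b&=\prod_{i=1}^D\;\{x_1\}\;\;\big(\{x_2\}\cup Z'_{b,i}\big)\;\;\{x_0\}.
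\end{aligned}$$
With $R=\prod_{b\in B}H_b$, let
$$P=\prod_{a\in A}\big(\{s\}\;G_a\;\{f\}\big),\qquad Q=\emptyset\;\{f\}\;R\;\{s\}\;\emptyset.$$

**Lemma 8.** *These words have a passage iff $A\times B$ contains an orthogonal pair.*

*Proof.* Number the letters of each $G_a$, and of $R$, from $0$. Letter $h$ of $G_a$ and letter $j$ of $R$ share one of $x_0,x_1,x_2$ iff $j-h\equiv2\pmod3$.

($\Rightarrow$) When the token of $Q$ is on $\{f\}$, the token of $P$ must be on the $\{s\}$ in front of some $G_a$. When the token of $Q$ later reaches $\{s\}$, the token of $P$ must be on some $\{f\}$. In between, it crosses all of $G_a$. During the crossing the token of $Q$ is in $R$, since every letter of $G_a$ contains $s$ and $f$.

Let $h$ and $j$ be the positions of the tokens during the crossing. Each step changes $j-h$ by one, and $j-h$ is never $2$ modulo $3$. It therefore stays in $\{3m,3m+1\}$ for a fixed integer $m$. Advancing $h$ decreases the difference, so after every such step $j=h+3m$.

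Thus, for every $i$, the middle letter of triple $i$ of $G_a$ meets the middle letter of triple $m+i$ of $R$. For $i=1$, disjointness on $z'$ shows that triple $m+1$ is the first triple of some $H_b$. Disjointness on $z$ then gives $a[i]b[i]=0$ for all $i$.

($\Leftarrow$) Let $a$ and $b$ be orthogonal, and let $H_b$ start at letter $3m$ of $R$. Move the token of $P$ to the $\{s\}$ in front of $G_a$. Move the token of $Q$ to the start of $H_b$, and then let the token of $P$ enter $G_a$.

Advance the tokens alternately, starting with $Q$, until the token of $P$ is on the last letter of $G_a$. Throughout, $j-h\in\{3m,3m+1\}$. Two middle letters meet only when they encode the same coordinate $i$, and $Z_{a,i}\cap Z'_{b,i}=\emptyset$.

Finally, move the token of $P$ to $\{f\}$, the token of $Q$ to its end, and the token of $P$ to its end. The moves outside the alternation are legal because no letter of $R$ contains $s$ or $f$. ∎

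*Proof of Theorem 4.* The trace has two threads, eight variables and one lock, and is built in time $O(ND)$. By Lemmas 7 and 8, an $O(n^{2-\epsilon})$-time algorithm with $0<\epsilon\le1$ would solve Orthogonal Vectors in time $O((ND)^{2-\epsilon})$. ∎

## 6 Nearby Witnesses

As in [9], we branch on pairs that must be reversed. We find these pairs by running a greedy scheduler until it gets stuck.

**Lemma 9.** *Fix $k$ and $\delta$. There is an $O(n)$-time algorithm that takes a union $X$ of thread prefixes and either outputs a schedule of $X$ or fails. It does not fail if $X$ has a schedule of distance at most $\delta$.*

*Proof of Theorem 5.* By Lemma 4 there are $O(1)$ candidates, and they can be listed in time $O(n)$. Run Lemma 9 on each, and answer yes iff a schedule is found. Every such schedule is a witness. Conversely, by Lemma 3, a witness of distance at most $\delta$ restricts to a schedule of a candidate, and restriction does not increase the distance. ∎

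*Proof of Lemma 9.*

*Algorithm.* A recursive call receives a set $F$ of at most $\delta$ unordered pairs of conflicting updates, initially empty. Orient each pair of conflicting updates in $X$ as in $t$, except that the pairs in $F$ are reversed. Write $u\to v$ for this orientation.

Starting from $Y=\emptyset$, keep adding events that are ready after $Y$, but add an update $v$ only when every $u\to v$ is in $Y$. If $Y$ reaches $X$, output the order of insertion, which is a schedule by Lemma 1.

Otherwise, call the first event of each thread in $X\setminus Y$ a *head*. Give each head $v$ that is an update a *blocker* $b(v)$:

- If some $u\to v$ is not in $Y$, let $b(v)$ be such a $u$.
- Otherwise the location of $v$ has nonzero load. Let $b(v)$ be the last update added on that location.

In both cases $b(v)\to v$. In the second case this holds because $b(v)$ was added while $v\notin Y$. If $|F|<\delta$, recurse once for each pair $\{b(v),v\}\notin F$, with that pair added to $F$.

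*Correctness.* Let $\sigma$ be a schedule of distance at most $\delta$ that reverses all pairs in $F$, and suppose that the call gets stuck. Let $v$ be the first event of $\sigma$ outside $Y$. It is a head. It is also an update, since a read or release in this position would be ready.

We claim that $v$ precedes $b(v)$ in $\sigma$. If $b(v)\notin Y$, this follows from the choice of $v$. Otherwise, the load was zero just before $b(v)$ was added. So $b(v)$ is a write with a reader in $X\setminus Y$, or an acquire whose release is not in $Y$. That reader or release does not precede $v$ in $\sigma$. If $b(v)$ preceded $v$, then $v$ would separate it from its reader or fall inside its critical section. This proves the claim.

Thus $\sigma$ and $\to$ disagree on $\{b(v),v\}$. They agree on $F$, so this pair is outside $F$ and is reversed by $\sigma$. Hence $|F|<\delta$, and one recursive call receives a larger set of pairs, all reversed by $\sigma$. By induction on $\delta-|F|$, some call succeeds.

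*Complexity.* There are at most $(\delta+1)k^\delta$ calls. In each call, keep the loads in counters. For each location, keep its updates in $X\setminus Y$ in a doubly linked list, ordered as in $t$. To find a $u\notin Y$ with $u\to v$, it suffices to inspect $F$ and the first $\delta+1$ entries of the list. Each head is therefore tested in constant time, and each call takes time $O(n)$. ∎

## 7 Conclusion

The W[1]-hardness of race prediction follows from one observation: a write and its reader exclude other writes just as a critical section excludes other acquires. Overlapping such windows lets each thread select a vertex, and cycling through three of them gives the quadratic lower bound for two threads. On tree topologies only the two racing threads matter, so the problem is decided by one search in a two-dimensional grid.
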